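\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}
\def\grN{{\mathfrak N}}\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
\def\calP{{\mathcal P}}\def\calU{{\mathcal U}}\def\calY{{\mathcal Y}}
\def\d{\,d}

\begin{document}
\title[The Waring--Goldbach problem]{On the Waring--Goldbach problem:\\ summands with at most two prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every sufficiently large integer is the sum of at most $2k\log k+O(k\log\log k)$ $k$th powers of integers having at most two prime factors. This is asymptotically half the number of summands supplied by the published bounds in the Waring--Goldbach problem. All but $k/\log k$ of the summands may be taken to be $k$th powers of primes. The main input is Vinogradov's mean value theorem, applied in a degree much smaller than $k$.
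\end{abstract}
\maketitle

\section{Introduction}
The bounds available in Waring's problem have moved a long way from their counterparts for prime variables. Chow and Dietmann \cite{CD} have shown that $O(k)$ positive $k$th powers suffice to represent every large integer, and Davidson \cite[Theorem 1.3]{Dav} has obtained a similar conclusion in which each variable is a product of exactly $\ell$ primes. These arguments remove prime factors from the variables in a long sequence of steps, so the number $\ell$ grows with $k$. For primes, the leading term $4k\log k$ in the best published bound goes back to Hua. Our purpose in this paper is to show that this leading term can be halved when a small proportion of the variables are allowed a second prime factor.

Let $k\ge 3$ be an integer. For each prime $p$, define $\theta=\theta(k,p)$ by the relation $p^\theta\|k$. Put $\gamma=\theta+2$ when $p=2$ and $\theta>0$, and $\gamma=\theta+1$ otherwise, and write
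$$K=K(k)=\prod_{(p-1)|k}p^\gamma .$$
Then $x^k\equiv 1\pmod K$ whenever $(x,K)=1$. As usual, we denote by $H(k)$ the least $s$ such that every large integer $n\equiv s\pmod K$ has a representation
\begin{equation}\label{1.1}
n=x_1^k+\ldots +x_s^k
\end{equation}
in primes $x_i$. Hua \cite{Hua} proved that $H(k)\le (4+o(1))k\log k$. Kumchev and Wooley \cite{KW} showed that for large $k$ one has
\begin{equation}\label{1.2}
H(k)\le (4k-2)\log k-(2\log 2-1)k-3.
\end{equation}
We call an integer a $P_2$ when it is a prime or a product of two primes. The following theorem, proved in \S7, involves no congruence condition.

\begin{theorem}\label{theorem1.1}
There is an absolute constant $C$ with the following property. Suppose that $k$ is large and
$$s\ge 2k\log k+Ck\log\log k.$$
Then every sufficiently large integer $n$ has a representation \eqref{1.1} in which each $x_i$ is a $P_2$, and at most $k/\log k$ of the $x_i$ are composite.
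\end{theorem}

When the number of prime factors of the variables is bounded independently of $k$, we know of no earlier bound with a leading term smaller than that in \eqref{1.2}. The number of composite variables can be reduced further, at a cost in the total number of summands.

\begin{theorem}\label{theorem1.2}
There is an absolute constant $C$ with the following property. Suppose that $k$ is large, that $0\le \eta\le \frac12$, and that
\begin{equation}\label{1.3}
s\ge k\bigl( (2+4\eta)\log k+4\log\log k+C\bigr).
\end{equation}
Then every sufficiently large integer $n\equiv s\pmod K$ has a representation \eqref{1.1} in which each $x_i$ is a $P_2$, and at most $k^{1-\eta}$ of the $x_i$ are composite.
\end{theorem}

Thus, for any fixed $\delta>0$, the leading coefficient in \eqref{1.2} can be lowered once $k^{1/2+\delta}$ composite variables are permitted. We have not been able to dispense with the composite variables altogether, and we obtain no new bound for $H(k)$ itself.

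Both theorems rest on the following more flexible statement, which we prove in \S\S2 to 6.

\begin{theorem}\label{theorem1.3}
Let $k$, $l$, $m$ and $t$ be natural numbers with $k\ge 3$ and $l\le k$. Define
\begin{equation}\label{1.4}
\lambda=1-\frac{l}{2k-1},\qquad \sigma=\frac{1-4k\lambda^m}{8l(l+1)},\qquad \Delta=k\Bigl(1-\frac1k\Bigr)^t .
\end{equation}
Suppose that $\Delta<\sigma$ and $s\ge 4k+2t+m$. Then every sufficiently large integer $n\equiv s\pmod K$ can be written in the form
\begin{equation}\label{1.5}
n=p_1^k+\ldots +p_{s-m}^k+(\varpi u_1)^k+\ldots +(\varpi u_m)^k,
\end{equation}
where $p_1,\ldots ,p_{s-m}$, $u_1,\ldots ,u_m$ and $\varpi$ are primes.
\end{theorem}

To deduce Theorem \ref{theorem1.2}, we take
\begin{equation}\label{1.6}
l=\lceil 3k^\eta \log (8k)\rceil,\quad m=\Bigl\lceil \frac{2k}{l}\log (8k)\Bigr\rceil ,\quad t=\bigl\lceil k\log \bigl(16kl(l+1)\bigr)\bigr\rceil .
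\end{equation}
For large $k$ one has $l\le k$ and $m\le \frac23k^{1-\eta}+1\le k^{1-\eta}$. Also $\lambda^m\le e^{-lm/(2k)}\le 1/(8k)$, whence
$$\Delta<ke^{-t/k}\le \frac{1}{16l(l+1)}\le \sigma .$$
Since $\log l=\eta\log k+\log\log k+O(1)$, the condition $s\ge 4k+2t+m$ follows from \eqref{1.3}.

We briefly describe the method. Two sets of $t$ primes in diminishing ranges supply a mean value estimate that is too large by a factor $X^\Delta$, where $X\asymp n^{1/k}$. This factor has to be recovered on the minor arcs. The known Weyl estimates, applied to $O(k)$ further primes, save an exponent of order $1/k$, and this forces one to take $t$ as large as $2k\log k$. We show instead that the last $m$ terms of \eqref{1.5} jointly save an exponent of order $1/l^2$, so that $t$ can be nearly halved.

The device behind this saving is due to Vinogradov. He employed sums of $k$th powers sharing a common prime factor, with diminishing ranges accelerated by a mean value estimate of low degree, in the work \cite{Vin} leading to his bound
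$$G(k)\le k(2\log k+4\log\log k+2\log\log\log k+13)$$
in Waring's problem for large $k$ (see also \cite[Chapters 5 and 7]{Vau}). Our contribution is to arrange this device so that every underlying variable is a prime, and to quantify how few composite summands it needs. The triple logarithm disappears because mean value estimates are now available with $O(l^2)$ variables in degree $l$. Such estimates were first obtained by Wooley \cite{Woo2012} through efficient congruencing.

In \S3 we count the solutions of a Diophantine inequality in short intervals, and in \S4 we iterate this estimate. The minor and major arcs are treated in \S\S5 and 6. Finally, in \S7, we prove Theorem \ref{theorem1.1} and show that $(1+o(1))k\log k$ summands suffice for almost all $n$.

\section{Preliminaries}
We fix $k$, $l$, $m$ and $t$ as in Theorem \ref{theorem1.3}, though without yet assuming that $\Delta<\sigma$. We also fix an integer $b\ge 4k$, and we write
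$$r=\tfrac12 l(l+1).$$
Implicit constants may depend on these parameters and on $\eps$. Statements involving $\eps$ are asserted for each $\eps>0$. We write $e(z)=e^{2\pi iz}$, and denote by $\|z\|$ the distance from $z$ to the nearest integer.

Let $N$ be large, and put $X=(N/(2b))^{1/k}$ and $L=\log X$. We shall consider integers $n$ with $N\le n\le 2N$. Define
$$P=X^{(2k-1)/(4k-1)},\qquad V_1=X^{k/(4k-1)},\qquad V_{j+1}=V_j^\lambda,\qquad R_j=V_j^{2k-1}.$$
These parameters satisfy the relations
\begin{equation}\label{2.1}
PV_1^2=X,\qquad R_1=P^k,\qquad X^k=P^{2k}V_1,\qquad R_{j+1}=R_jV_j^{-l}.
\end{equation}
Moreover, since $k\ge 3$, one has
\begin{equation}\label{2.2}
X^{5/11}\le P\le X^{1/2}\quad \text{and}\quad V_1\le X^{3/11}.
\end{equation}

Let $\calP$ be the set of primes in $(P/16,P/8]$. For $1\le j\le m$, the Prime Number Theorem and the box principle provide an integer $U_j$, with $V_j^2\le U_j\le 2V_j^2$, such that the set $\calU_j$ of primes in $(U_j,U_j+V_j]$ satisfies
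\begin{equation}\label{2.3}
|\calU_j|\gg V_j/L.
\end{equation}
For $1\le i\le t$, put $Y_i=(X/4)^{(1-1/k)^{i-1}}$, and let $\calY_i$ be the set of primes in $(Y_i,2Y_i]$. Our generating functions are
$$f(\alpha)=\sum_{X\le p<2X}e(\alpha p^k),\qquad g(\alpha)=\prod_{i=1}^t\Bigl( \frac{1}{|\calY_i|}\sum_{y\in \calY_i}e(\alpha y^k)\Bigr),$$
$$G(\beta)=\prod_{j=1}^m\Bigl( \frac{1}{|\calU_j|}\sum_{u\in \calU_j}e(\beta u^k)\Bigr),\qquad W(\alpha)=\frac{1}{|\calP|}\sum_{\varpi\in \calP}G(\alpha\varpi^k),$$
where $p$ runs over primes. Notice that the last three are normalised as averages.

Put $Q=X^{2/5}$. We take $\grM$ to be the union in $\mathbb R/\mathbb Z$ of the arcs
$$\grM(q,a)=\{ \alpha : |q\alpha-a|\le QX^{-k}\},$$
with $1\le a\le q\le Q$ and $(a,q)=1$. These arcs are disjoint. We write $\grm$ for the complement of $\grM$.

We end this section by recording two tools. Let $J_{r,l}(V)$ denote the number of integral solutions of the system
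$$\sum_{i=1}^r(y_i^j-z_i^j)=0\quad (1\le j\le l),$$
with $1\le y_i,z_i\le V$.

\begin{lemma}\label{lemma2.1}
When $r=\frac12l(l+1)$, one has $J_{r,l}(V)\ll V^{r+\eps}$.
\end{lemma}

\begin{proof}
This is the critical case of the main conjecture in Vinogradov's mean value theorem. See Bourgain, Demeter and Guth \cite{BDG}, and Wooley \cite{Woo2019}.
\end{proof}

\begin{lemma}\label{lemma2.2}
Let $T$ be a trigonometric polynomial whose frequencies are integers lying in an interval of length $H$. Suppose that $0<\delta\le \frac14$, and that no arc of $\mathbb R/\mathbb Z$ of length $\delta$ contains more than $M$ terms of a finite sequence $(\beta_i)$. Then
$$\sum_i|T(\beta_i)|^2\ll M(H+\delta^{-1})\int_0^1|T(\beta)|^2\d\beta .$$
\end{lemma}

\begin{proof}
Divide $\mathbb R/\mathbb Z$ into an even number of equal arcs of length between $\delta/2$ and $\delta$, and choose in each closed arc a point at which $|T|$ is maximal. The points chosen in alternate arcs are spaced at least $\delta/2$ apart. The conclusion follows on applying the large sieve inequality (see \cite{Mon}) to each of these two sets of points.
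\end{proof}

\section{An auxiliary inequality}
When $U\asymp V^2$, the $k$th powers of the integers in $(U,U+V]$ lie in an interval of length $O(V^{2k-1})$. We show that sums of $r$ such powers are essentially as well distributed as possible on a scale finer than this by a factor $V^l$.

\begin{lemma}\label{lemma3.1}
Let $V\ge 1$, let $U$ be an integer with $V^2\le U\le 2V^2$, and let $A>0$ be fixed. Then, uniformly in $\xi\in \mathbb R$, the number of integral solutions of the inequality
\begin{equation}\label{3.1}
\Bigl| \sum_{i=1}^r\bigl( (U+y_i)^k-(U+z_i)^k\bigr)-\xi\Bigr| \le AV^{2k-1-l},
\end{equation}
with $1\le y_i,z_i\le V$, is $O_A(V^{2r-l+\eps})$.
\end{lemma}

\begin{proof}
Given a solution, put
\begin{equation}\label{3.2}
h_j=\sum_{i=1}^r(y_i^j-z_i^j)\quad (1\le j\le k).
\end{equation}
The sum in \eqref{3.1} is then equal to
$$\sum_{j=1}^k\binom{k}{j}U^{k-j}h_j .$$
Since $|h_j|\le rV^j$, the $j$th term here is $O(V^{2k-j})$. Hence, for each $j$ with $1\le j\le l$, one has
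$$\sum_{i=1}^j\binom{k}{i}U^{k-i}h_i=\xi+O_A(V^{2k-j-1}).$$
The coefficient of $h_j$ is at least $V^{2k-2j}$. Once $h_1,\ldots ,h_{j-1}$ are fixed, therefore, the integer $h_j$ has $O_A(V^{j-1})$ possible values. The number of possible tuples $(h_1,\ldots ,h_l)$ is consequently
$$\ll_A \prod_{j=1}^lV^{j-1}=V^{r-l}.$$

For each such tuple, it follows from orthogonality and the triangle inequality that the first $l$ equations of \eqref{3.2} have at most $J_{r,l}(V)$ solutions. An application of Lemma \ref{lemma2.1} completes the proof.
\end{proof}

\section{The iterative process}
We now apply Lemma \ref{lemma3.1} at the scales $V_1,\ldots ,V_m$ in turn. The last relation in \eqref{2.1} ensures that each application begins at the resolution reached by its predecessor.

\begin{lemma}\label{lemma4.1}
One has
$$\int_0^1|G(\beta)|^{2r}\d\beta \ll X^\eps P^{k\lambda^m-k}.$$
\end{lemma}

\begin{proof}
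By orthogonality, the integral is equal to $S\prod_j|\calU_j|^{-2r}$, where $S$ counts the solutions of the equation
$$D_1+\ldots +D_m=0,\qquad D_j=\sum_{i=1}^r(u_{ji}^k-v_{ji}^k),$$
with $u_{ji},v_{ji}\in \calU_j$. One has $D_j\ll U_j^{k-1}V_j\ll R_j$, and the sequence $(R_j)$ is decreasing. Thus every solution satisfies
$$D_j=-(D_1+\ldots +D_{j-1})+O(R_{j+1})\quad (1\le j\le m).$$
But $R_{j+1}=V_j^{2k-1-l}$. When the variables in $D_1,\ldots ,D_{j-1}$ are fixed, therefore, Lemma \ref{lemma3.1} shows that there are $O(V_j^{2r-l+\eps})$ choices for those in $D_j$. On recalling \eqref{2.1} and \eqref{2.3}, we deduce that
$$\int_0^1|G(\beta)|^{2r}\d\beta \ll X^\eps \prod_{j=1}^mV_j^{-l}=X^\eps R_{m+1}/R_1 .$$
The lemma follows, since $R_1=P^k$ and $R_{m+1}=R_1^{\lambda^m}$.
\end{proof}

The corresponding estimate for $g$ is the classical one for diminishing ranges.

\begin{lemma}\label{lemma4.2}
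One has
$$\int_0^1|g(\alpha)|^2\d\alpha \ll X^{\Delta-k+\eps}.$$
\end{lemma}

\begin{proof}
Consider the solutions of the equation $\sum_{i=1}^t(y_i^k-z_i^k)=0$ with $y_i,z_i\in \calY_i$. Fix $y_i$ and all the variables of index smaller than $i$. The variables of larger index contribute $O(Y_i^{k-1})$, and so $z_i$ has $O(1)$ possible values. The number of solutions is therefore $O(Y_1\cdots Y_t)$. Since $|\calY_i|\gg Y_i/L$ and $Y_1\cdots Y_t\asymp X^{k-\Delta}$, the conclusion follows by orthogonality.
\end{proof}

\section{The minor arc estimate}
In order to convert Lemma \ref{lemma4.1} into a pointwise bound for $W(\alpha)$, we must show that the points $\alpha\varpi^k$ do not cluster modulo $1$. The argument is that of Vinogradov (compare \cite[Chapter 5]{Vau}).

\begin{lemma}\label{lemma5.1}
Suppose that $\alpha\in \grm$, and let $I$ be an arc of $\mathbb R/\mathbb Z$ of length $\frac14P^{-k}$. Then the number of primes $\varpi\in \calP$ with $\alpha\varpi^k\in I$ is $O(PX^{-1/8})$.
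\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are coprime integers $a$ and $q$ with $1\le q\le P^k$ and $|q\alpha-a|\le P^{-k}$. Put $\beta=\alpha-a/q$. Since $\alpha\in \grm$, one has $q+X^kq|\beta|>Q$. Hence, by \eqref{2.1} and \eqref{2.2},
\begin{equation}\label{5.1}
q(1+P^{2k}|\beta|)>Q/V_1\ge X^{7/55}.
\end{equation}

Only $O(1)$ primes in $\calP$ divide $q$, and we discard these. Fix a remaining prime $\varpi_0$ with $\alpha\varpi_0^k\in I$, if one exists, and let $\varpi$ be any other. The integer $h=\varpi^k-\varpi_0^k$ satisfies
$$\|\alpha h\|\le \tfrac14P^{-k}\le \frac{1}{4q}\quad \text{and}\quad |\beta h|\le \frac{(P/8)^k}{qP^k}\le \frac{1}{8q}.$$
Thus $\|ah/q\|<1/q$, and it follows that $q|h$. We then have
$$|\beta h|=\|\alpha h\|\le \tfrac14P^{-k}.$$
Since $|h|\gg P^{k-1}|\varpi-\varpi_0|$, and trivially $|\varpi-\varpi_0|\le P$, we infer that
$$\varpi-\varpi_0\ll P(1+P^{2k}|\beta|)^{-1}.$$

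In view of the condition $(\varpi_0,q)=1$, the congruence $\varpi^k\equiv \varpi_0^k\pmod q$ confines $\varpi$ to $O(q^\eps)$ residue classes modulo $q$. By \eqref{2.2} and \eqref{5.1}, the number of choices for $\varpi$ is therefore
$$\ll q^\eps \Bigl( 1+\frac{P}{q(1+P^{2k}|\beta|)}\Bigr) \ll PX^{\eps-7/55}.$$
Since $7/55>1/8$, the proof is complete.
\end{proof}

\begin{lemma}\label{lemma5.2}
With $\sigma$ defined as in \eqref{1.4}, one has
$$\sup_{\alpha\in \grm}|W(\alpha)|\ll X^{\eps-\sigma}.$$
\end{lemma}

\begin{proof}
Let $\alpha\in \grm$. By H\"older's inequality,
$$|W(\alpha)|^{2r}\le \frac{1}{|\calP|}\sum_{\varpi\in \calP}|G(\alpha\varpi^k)|^{2r}.$$
The frequencies of the trigonometric polynomial $G^r$ lie in an interval of length $O(R_1+\ldots +R_m)=O(P^k)$. We apply Lemma \ref{lemma2.2} with $T=G^r$ and $\delta=\frac14P^{-k}$, noting from Lemma \ref{lemma5.1} that we may take $M\ll PX^{-1/8}$. Since $|\calP|\gg P/L$, we deduce from Lemma \ref{lemma4.1} that
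$$|W(\alpha)|^{2r}\ll LX^{-1/8}P^k\int_0^1|G(\beta)|^{2r}\d\beta \ll X^{\eps-1/8}P^{k\lambda^m}.$$
The desired bound follows on recalling that $P\le X^{1/2}$ and $2r=l(l+1)$.
\end{proof}

\section{The application of the circle method}
The major arcs are handled by the $b$ copies of $f$ alone. We therefore need no information about the distribution of the other variables in arithmetic progressions. We begin with an estimate that permits us to prune the arcs.

\begin{lemma}\label{lemma6.1}
There is a constant $c>0$ with the following property. Suppose that $\alpha\in \grM(q,a)\subseteq \grM$, and write $\Psi=q+X^k|q\alpha-a|$. Then
$$f(\alpha)\ll XL^c\Psi^{-1/3}.$$
\end{lemma}

\begin{proof}
Kumchev \cite[Theorem 2]{Kum} shows that when $1\le q\le Z\le X$, $(a,q)=1$ and $|q\alpha-a|<ZX^{-k}$, one has
$$f(\alpha)\ll Z^{1/2}X^{11/20+\eps}+q^\eps XL^c\Psi^{-1/2}.$$
We take $Z=2Q$. The first term is then $O(X^{3/4+\eps})$, whereas $X\Psi^{-1/3}\gg X^{13/15}$. The second term is acceptable because $q\le \Psi$.
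\end{proof}

The set $\grM$ is symmetric about $0$, so the integral in the next lemma is real.

\begin{lemma}\label{lemma6.2}
Suppose that $\nu$ is an integer with
\begin{equation}\label{6.1}
(2b-1)X^k\le \nu\le 4bX^k\quad \text{and}\quad \nu\equiv b\pmod K .
\end{equation}
Then, uniformly in $\nu$, one has
$$\int_\grM f(\alpha)^be(-\nu\alpha)\d\alpha \gg X^{b-k}L^{-b}.$$
\end{lemma}

\begin{proof}
Put $B=(c+1)b+1$, and let $\grN\subseteq \grM$ be the union of the arcs $|\alpha-a/q|\le L^BX^{-k}$, with $1\le a\le q\le L^B$ and $(a,q)=1$. On $\grM\setminus \grN$ one has $\Psi>L^B$. Since $b\ge 12$, it follows from Lemma \ref{lemma6.1} that
\begin{align}
\int_{\grM\setminus \grN}|f(\alpha)|^b\d\alpha &\ll X^bL^{cb-B}\sum_{q\le Q}q^{-2}\int_{\mathbb R}(1+X^k|\beta|)^{-3}\d\beta \notag\\
&\ll X^{b-k}L^{-b-1}.\label{6.2}
\end{align}

The treatment of $\grN$ is classical. Write
$$S(q,a)=\frac{1}{\varphi(q)}\sum^q_{\substack{x=1\\ (x,q)=1}}e(ax^k/q)\quad \text{and}\quad v(\beta)=\int_X^{2X}\frac{e(\beta x^k)}{\log x}\d x.$$
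By the Siegel--Walfisz theorem, when $\alpha=a/q+\beta\in \grN$ one has
$$f(\alpha)=S(q,a)v(\beta)+O(XL^{-A}),$$
for any fixed $A>0$. Moreover, one has $S(q,a)\ll q^{\eps-1/2}$ (see \cite[Chapter 8]{Hua}), and integration by parts gives $v(\beta)\ll XL^{-1}(1+X^k|\beta|)^{-1}$. The measure of $\grN$ is $O(L^{3B}X^{-k})$. On taking $A$ large, and completing the resulting sum and integral, we therefore obtain
\begin{equation}\label{6.3}
\int_\grN f(\alpha)^be(-\nu\alpha)\d\alpha =\grS(\nu)\grJ(\nu)+O(X^{b-k}L^{-b-1}),
\end{equation}
where
$$\grS(\nu)=\sum_{q=1}^\infty \sum^q_{\substack{a=1\\ (a,q)=1}}S(q,a)^be(-\nu a/q),\qquad \grJ(\nu)=\int_{\mathbb R}v(\beta)^be(-\nu\beta)\d\beta .$$

Hua \cite[Theorem 12]{Hua} shows that $\grS(\nu)\gg 1$ whenever $b>3k$ and $\nu\equiv b\pmod K$. By Fourier inversion, meanwhile, the singular integral $\grJ(\nu)$ is the value at $\nu$ of the $b$-fold convolution of a non-negative function which is $\gg X^{1-k}L^{-1}$ throughout $[X^k,2^kX^k]$. The hypothesis \eqref{6.1} places $\nu/(bX^k)$ in $[\frac32,4]$, a compact subinterval of $(1,2^k)$. Hence $\grJ(\nu)\gg X^{b-k}L^{-b}$, and the lemma follows from \eqref{6.2} and \eqref{6.3}.
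\end{proof}

\begin{lemma}\label{lemma6.3}
Let $w\in \{1,2\}$. Suppose that $N\le n\le 2N$ and $n\equiv b+wt+m\pmod K$. Then
$$\int_\grM f(\alpha)^bg(\alpha)^wW(\alpha)e(-n\alpha)\d\alpha \gg X^{b-k}L^{-b}.$$
\end{lemma}

\begin{proof}
The function $g(\alpha)^wW(\alpha)$ is an average of terms $e(\alpha z)$, in which $z$ is a sum of $wt+m$ $k$th powers of integers composed of large primes. In particular, one has $z\equiv wt+m\pmod K$.

When $y\in \calY_1$ one has $y\le X/2$. When $\varpi\in \calP$ and $u\in \calU_1$, it follows from \eqref{2.1} that $\varpi u\le 3X/8$. All the remaining $k$th powers are $o(X^k)$. Thus $0\le z\le X^k$, and the integer $\nu=n-z$ satisfies \eqref{6.1}. The conclusion follows on averaging the bound of Lemma \ref{lemma6.2} over $z$.
\end{proof}

We can now complete the proof of Theorem \ref{theorem1.3}. Take $b=s-2t-m$ and $N=n$. By Lemmata \ref{lemma4.2} and \ref{lemma5.2}, together with the trivial bound $f(\alpha)\ll X$, we have
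$$\int_\grm |f(\alpha)^bg(\alpha)^2W(\alpha)|\d\alpha \ll X^{b-k+\Delta-\sigma+\eps}.$$
Since $\Delta<\sigma$, this is $o(X^{b-k}L^{-b})$. It therefore follows from Lemma \ref{lemma6.3} that
$$\int_0^1f(\alpha)^bg(\alpha)^2W(\alpha)e(-n\alpha)\d\alpha >0.$$
By orthogonality, the left hand side is a weighted count of representations of $n$ in the form \eqref{1.5}. This proves the theorem.

\section{Further conclusions}
We first remove the congruence condition by inserting $k$th powers of small primes.

\begin{proof}[Proof of Theorem \ref{theorem1.1}]
Write $D=\sum_{(p-1)|k}p^\gamma$. For each prime $p$ in this sum, the integer $d=p^\theta(p-1)$ divides $k$, and $p^\gamma\le 4d$. Moreover, either $p=d+1$, or $p$ is the largest prime factor of $d$. Each $d$ thus arises from at most two primes, and so
$$D\le 8\sum_{d|k}d\ll k\log\log k,$$
with an absolute implicit constant. Let $s_0$ be the least integer satisfying \eqref{1.3} with $\eta=(\log\log k)/\log k$. When the constant in Theorem \ref{theorem1.1} is large enough, we have $s\ge s_0+D$.

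For each prime $p|K$, choose $c_p$ with $0\le c_p<p^\gamma$ and $c_p\equiv s-n\pmod{p^\gamma}$. Put
$$E=\sum_{p|K}c_p\quad \text{and}\quad n'=n-\sum_{p|K}c_pp^k .$$
Since $k\ge \gamma$, one has $p^k\equiv 0\pmod{p^\gamma}$, whereas the $k$th power of any other prime is congruent to $1$ modulo $p^\gamma$. Hence, for each $p|K$,
$$n'\equiv n-(E-c_p)\equiv s-E\pmod{p^\gamma}.$$
Thus $n'\equiv s-E\pmod K$, and $s-E\ge s_0$. Theorem \ref{theorem1.2} now represents $n'$ as the sum of $s-E$ $k$th powers of $P_2$ numbers, of which at most $k^{1-\eta}=k/\log k$ are composite. The theorem follows on restoring the $E$ powers of small primes.
\end{proof}

If a thin set of exceptions is tolerated, then one of the two sets of diminishing ranges may be omitted.

\begin{theorem}\label{theorem7.1}
Let $k$, $l$, $m$, $t$, $\sigma$ and $\Delta$ be as in the first two sentences of Theorem \ref{theorem1.3}. Suppose that $\Delta<2\sigma$ and $s\ge 4k+t+m$. Then the number of integers $n\le N$, with $n\equiv s\pmod K$, having no representation of the form \eqref{1.5} is
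$$O\bigl(N^{1-(2\sigma-\Delta)/k+\eps}\bigr).$$
\end{theorem}

\begin{proof}
Take $b=s-t-m$, and let $Z$ be the number of exceptional integers in $[N,2N]$. For each such integer $n$, it follows from orthogonality and Lemma \ref{lemma6.3} that
$$\Bigl| \int_\grm f(\alpha)^bg(\alpha)W(\alpha)e(-n\alpha)\d\alpha \Bigr| \gg X^{b-k}L^{-b}.$$
By Bessel's inequality and Lemmata \ref{lemma4.2} and \ref{lemma5.2}, therefore, one has
$$ZX^{2b-2k}L^{-2b}\ll \int_\grm |f(\alpha)^bg(\alpha)W(\alpha)|^2\d\alpha \ll X^{2b-k+\Delta-2\sigma+\eps}.$$
Thus $Z\ll X^{k+\Delta-2\sigma+\eps}$, and the conclusion follows on summing over dyadic intervals.
\end{proof}

On making the choice \eqref{1.6} with $\eta=0$, we find that when $k$ is large and
$$s\ge k(\log k+2\log\log k+C),$$
for a suitable absolute constant $C$, almost all integers $n\equiv s\pmod K$ are sums of $s$ $k$th powers of $P_2$ numbers, at most $k$ of which are composite.

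\end{document}
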